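\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{conditions}{Conditions}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title{Contracting arbitrary convex bodies by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex hypersurfaces moving inwards with speed $f^\alpha$, where $f$ is homogeneous of degree one in the principal curvatures. Andrews, McCoy and Zheng showed that smooth, uniformly convex hypersurfaces contract to points if the dual function $f_*$ is concave and vanishes on the boundary of the positive cone. We extend this to the boundary of an arbitrary convex body. If $f_*$ is concave and $f$ satisfies a nondegeneracy condition, then every convex body immediately becomes smooth and uniformly convex, and contracts to a point, exactly when $\alpha\leq1$ and $f_*$ vanishes on the boundary. Nondegeneracy is automatic if $f$ is concave, or if both $f$ and $f_*$ vanish on the boundary. We also disprove the conjecture of Andrews, McCoy and Zheng that concavity of $f_*$ can be dropped: for each $n\geq5$ and $\alpha\neq1$ there is a concave $f$, with $f$ and $f_*$ both zero on the boundary, under which a smooth, uniformly convex hypersurface becomes singular before it vanishes.
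\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns closed convex hypersurfaces in $\RR^{n+1}$ which move inwards with speed $f^\alpha$, where $\alpha>0$ and $f$ is a symmetric, increasing function of the principal curvatures, homogeneous of degree one. Huisken \cite{Hu} proved that the mean curvature flow takes smooth, uniformly convex hypersurfaces to round points. Contraction to a point was then established by Chou \cite{T} and Chow \cite{Ch} for powers of the Gauss curvature, and by Andrews \cite{A1,A3} and Han \cite{Han} for general classes of speeds. The main theorem of Andrews, McCoy and Zheng \cite[Theorem 5]{AMZ} contains the following statement. If the dual function $f_*$ is concave and vanishes on the boundary of the positive cone, then a smooth, uniformly convex hypersurface keeps these properties until it reaches a point, and the limit is round if $\alpha=1$. Round limits have since been obtained for some flows of other degrees, notably powers of the Gauss curvature \cite{BCD} and the elementary symmetric functions \cite{LWZZ}.

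Less is known when the initial hypersurface is only the boundary of a convex body. Andrews \cite{A2} proved immediate smoothing for powers at most $1/n$ of the Gauss curvature. Quotients of successive elementary symmetric functions were studied by Dieter \cite{D} and by Caputo, Daskalopoulos and Sesum \cite{CDS}. The most general results we know are Theorems 22--25 of \cite{AMZ}. Each requires either uniform parabolicity or an integral growth condition on the derivatives of the speed, and the last is restricted to $\alpha=1$. They leave open even the speeds $E_m^{\alpha/m}$ with $1<m<n$ and $\alpha<1$, where $E_m$ is the $m$th elementary symmetric function. That paper ends with a conjecture \cite[Conjecture 1]{AMZ}: for $\alpha\leq1$, conditions on the boundary of the cone, together with H\"older estimates for second derivatives, should make every convex body become smooth and contract to a point. No concavity of $f_*$ is assumed there.

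We examine each of the three hypotheses of the contraction theorem. After fixing notation and recalling known results in sections \ref{sec:not} and \ref{sec:sol}, we begin with counterexamples.

In section \ref{sec:ridge} we show that for $\alpha\neq1$ the vanishing of $f_*$ on the boundary is necessary, with no regularity assumption on the speed there (Theorem \ref{thm:ridge}).

In section \ref{sec:ex} we show that the conjecture is false, even for concave $f$ and smooth, uniformly convex initial data (Theorem \ref{thm:ex}). The examples exist for all $n\geq5$ and $\alpha\neq1$. We choose the singularity first and build the equation around it, as Nadirashvili and Vl\u{a}du\c{t} \cite{NV} did for non-concave elliptic equations. The difficulty here is to keep the speed concave.

In the last two sections we remove the hypothesis on the initial data. Section \ref{sec:radii} bounds the radii of curvature for positive times, independently of their initial size (Theorem \ref{thm:radii}). The estimate is of Pogorelov's type \cite{P}, and the third derivatives are handled in the spirit of \cite{SUW}. The new ingredient is the cutoff function, an average of differences between the solution and its rotations over many scales. It replaces the constant rank theorems (see \cite{BG,BIS}), which require smoothness that is not available here in advance. Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}. Among nondegenerate speeds with $f_*$ concave, it identifies exactly those which smooth every convex body at once and contract it to a point. We finish by listing the cases of the conjecture which remain undecided.

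\section{Notation and preliminary results}\label{sec:not}

Let $n\geq2$, and let $\Gamma_+\subset\RR^n$ be the positive cone. We consider the flow
\begin{equation}\label{eq:flow}
\frac{\partial X}{\partial t}=-S\nu,\qquad S=f(\kappa_1,\dots,\kappa_n)^\alpha ,
\end{equation}
where $\nu$ is the outer normal and the $\kappa_i$ are the principal curvatures. The principal radii are $r_i=1/\kappa_i$. Dots denote derivatives, so $\dot f^i=\partial f/\partial\kappa_i$. A \emph{convex body} is a compact convex set with interior points. Numbered results of \cite{AMZ} refer to its arXiv version.

\begin{conditions}\label{cond:basic}
The function $f$ is smooth, positive and symmetric on $\Gamma_+$, is homogeneous of degree one, and has $\dot f^i>0$ for each $i$.
\end{conditions}

We call such a function a \emph{speed}. We do not normalize $f(1,\dots,1)$, since this only rescales time. The dual $f_*(r)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$ is again a speed, with $\dot f_*^i=f^{-2}\kappa_i^2\dot f^i$. Both extend continuously to $\bar\Gamma_+$ \cite[Lemma 1]{AMZ}. The following conditions will be assumed only where stated.

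\begin{conditions}\label{cond:extra}
\mbox{}
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{c:ic} $f$ is \emph{inverse-concave}, meaning that $f_*$ is concave.
\item\label{c:van} $f_*=0$ on $\partial\Gamma_+$. Equivalently, $f(\kappa+\lambda e_i)\to\infty$ as $\lambda\to\infty$, for all $\kappa\in\Gamma_+$ and all $i$.
\item\label{c:strong} The same limit holds for all $\kappa\in\bar\Gamma_+$ with $f(\kappa)>0$.
\item\label{c:ext} Near each point of $\partial\Gamma_+$ where $f>0$, the function $f$ is smooth up to the boundary, and $\dot f^i>0$ for each $i$.
\item\label{c:N} $f$ is \emph{nondegenerate}: for each $M$ there is $c>0$ such that $(1+\kappa_i^2)\dot f^i\geq c$ for all $i$, at every $\kappa\in\Gamma_+$ with $f(\kappa)=1$ and $\sum_j\dot f^j\kappa_j^2\leq M$.
\end{enumerate}
\end{conditions}

Condition \ref{c:ext} is condition (x) of \cite{AMZ}, and \ref{c:N} is a uniform substitute for it which requires no smoothness at the boundary. We will use the standard fact that a concave speed has $\dot f^i\geq\dot f^j$ whenever $\kappa_i\leq\kappa_j$ \cite[Lemma 2]{AMZ}.

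\begin{lemma}\label{lem:N}
An inverse-concave speed is nondegenerate if it is concave, or if it satisfies \ref{c:strong} and \ref{c:ext}.
\end{lemma}

\begin{proof}
Otherwise there are points $r^k$ with $f_*(r^k)=1$, whose gradients $a^k=Df_*(r^k)$ satisfy $\sum_ja^k_j\leq M$ and $(1+(r^k_i)^2)a^k_i\to0$ for some $i$. We may assume that $r^k\to r\in[0,\infty]^n$ and $a^k\to a$.

Suppose $f$ is concave. The Euler identity gives $a^k_jr^k_j\leq1$, so $a_j=0$ if $r_j=\infty$. Concavity and homogeneity of $f_*$ give $f_*(x)\leq a\cdot x$ on $\Gamma_+$, so
\[
1=f_*(r^k)\leq a\cdot r^k\longrightarrow\sum_{r_j<\infty}a_jr_j .
\]
Hence there is $j$ with $a_j>0$ and $0<r_j<\infty$. If $r^k_i\leq r^k_j$, then $a^k_i\geq a^k_j$ by concavity of $f_*$. Otherwise $(r^k_i)^2a^k_i\geq(r^k_j)^2a^k_j$ by concavity of $f$. Both contradict the choice of $i$.

Now assume \ref{c:strong} and \ref{c:ext}. Let $J=\{j:r_j=0\}$. Define $\kappa^\delta\in\bar\Gamma_+$ to have entries $1/\delta$ for $j\in J$ and $1/r_j$ otherwise. Since $1\leq f_*(r^k+\delta\sum_{j\in J}e_j)\leq1+M\delta$, we have $0<f(\kappa^\delta)\leq1$ for all $\delta>0$. By \ref{c:strong} at $\kappa^1$, this forces $J=\emptyset$. The curvatures therefore converge to a point of $\bar\Gamma_+$ where $f=1$, and \ref{c:ext} or Conditions \ref{cond:basic} give a contradiction.
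\end{proof}

\begin{remark}\label{rmk:N}
Suppose \ref{c:ic} and \ref{c:van} hold. If $f=0$ on $\partial\Gamma_+$, then \ref{c:strong} and \ref{c:ext} are automatic, so $f$ is nondegenerate. If $f>0$ on $\bar\Gamma_+\setminus\{0\}$, as it is for convex $f$, then $f\geq c\kappa_{\max}$, so \ref{c:ext} alone implies nondegeneracy. For $n=2$ one of these two cases always occurs.

The speeds $(E_m/E_l)^{1/(m-l)}$ with $0\leq l<m\leq n$ are concave and inverse-concave, as are their convex combinations and weighted geometric means \cite[Section 2]{A3}. All of them are therefore nondegenerate.
\end{remark}

\section{Properties of solutions}\label{sec:sol}

A smooth, uniformly convex hypersurface is described by its support function $s$ on $\Sn^n$. With $\nabla$ and $\bar g$ the standard connection and metric, the point with normal $z$ is $X=sz+\nabla s$. The tensor $\rr=\rr[s]=\nabla^2s+s\bar g$ has eigenvalues $r_i$, and $\nabla\rr$ is totally symmetric. The flow becomes
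\begin{equation}\label{eq:s}
\partial_ts=\Psi(\rr)=-S,
\end{equation}
where $\Psi$ is the function of positive definite matrices given by $\psi=-f_*^{-\alpha}$ of the eigenvalues. If $f$ is inverse-concave, then $\psi$ and $\Psi$ are concave. Put
\[
\PP=\partial_t-\dot\Psi^{ij}\nabla_i\nabla_j,\qquad\TT=\operatorname{tr}\dot\Psi=\sum_i\dot\psi^i .
\]
The Euler identity reads $\sum_i\dot\psi^ir_i=\alpha S$. By \eqref{eq:s} and \cite[Lemma 10]{AMZ},
\begin{align}
\PP s&=\TT s-(1+\alpha)S,\label{eq:Ps}\\
\PP\rr_{ij}&=\ddot\Psi(\nabla_i\rr,\nabla_j\rr)-\TT\rr_{ij}+(\alpha-1)S\bar g_{ij}.\label{eq:Pr}
\end{align}

For general initial data we use the \emph{barrier solutions} of \cite[Section 3]{AMZ}. These are families of sets which obey the comparison principle with all smooth subsolutions and supersolutions. We need the following results from that paper. The inequalities are stated for smooth, uniformly convex solutions, and their constants depend only on $f$, $\alpha$, a lower bound for the inradius and an upper bound for the circumradius.
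\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{p:disp} For small $t$ we have $0\leq s(z,0)-s(z,t)\leq Ct^{1/(1+\alpha)}$ (Theorem 8).
\item\label{p:move} If $\alpha<1$, or if $\alpha=1$ and \ref{c:van} holds, then $s(z,0)-s(z,t)\geq c(t)>0$ for $t>0$. In all other cases a flat side of the initial body persists for a positive time in any barrier solution (Theorems 9--11).
\item\label{p:speed} We have $(1+\alpha)tS(z,t)\geq s(z,0)-s(z,t)$. If \ref{c:ic} holds, then also $S\leq C(1+t^{-\alpha/(1+\alpha)})$ (Theorems 12 and 14, Lemma 5).
\item\label{p:point} If \ref{c:ic} and \ref{c:van} hold, a smooth, uniformly convex hypersurface remains so until it contracts to a point. If $\alpha=1$, the rescaled hypersurfaces converge smoothly to a sphere (Theorem 5).
\item\label{p:barrier} Classical solutions are barrier solutions. A barrier solution consisting of convex bodies is the only one with its initial data, and depends continuously on time and on those data in Hausdorff distance. If \ref{c:ic} and \ref{c:van} hold, every convex body has such a solution, on a maximal interval $[0,T)$ at whose end the inradius tends to zero (Section 10).
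\end{enumerate}

\section{Examples: Hypersurfaces which develop ridges}\label{sec:ridge}

The next theorem was proved in \cite[Corollary 1]{AMZ} when $f_*$ is smooth and strictly increasing up to the boundary. Remark 6 there asks whether unbounded derivatives of $f_*$ could prevent the singularity. Integrating their calculation against a test function shows that this cannot happen.

\begin{theorem}\label{thm:ridge}
Let $\alpha\neq1$, and let $f$ be any speed for which \ref{c:van} fails. Then there is a smooth, uniformly convex hypersurface whose maximal smooth, uniformly convex solution of \eqref{eq:flow} has inradius bounded away from zero.
\end{theorem}

\begin{proof}
By monotonicity and homogeneity, $c=f_*(0,1,\dots,1)>0$. For a body of revolution $s$ depends only on the latitude $\theta$, and
\[
r_1=s_{\theta\theta}+s,\qquad r_2=\dots=r_n=s-s_\theta\tan\theta .
\]
Choose an open interval $I$ with closure in $(0,\pi/2)$, on which
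\[
(\cos^\alpha\theta)''+\cos^\alpha\theta=(1-\alpha)(1-\alpha\tan^2\theta)\cos^\alpha\theta>0 ,
\]
and a nonzero function $\varphi\geq0$ in $C_c^\infty(I)$. Let $\Omega$ be the convex hull of the equatorial unit disc and a small concentric ball. Its support function is $\cos\theta$ on $I$.

Suppose smooth, uniformly convex bodies of revolution converge to $\Omega$. By convexity $s_\theta\to-\sin\theta$ locally uniformly on $I$, so $r_2\to1/\cos\theta$. The positive function $r_1$ tends to zero as a distribution, and hence in $L^1_{\rm loc}(I)$. Since $S\leq(cr_2)^{-\alpha}$, it follows that $S\to c^{-\alpha}\cos^\alpha\theta$ in $L^1_{\rm loc}(I)$. Thus there is $c_0>0$ such that $\int S(\varphi''+\varphi)\,d\theta\geq c_0$ for all such bodies sufficiently close to $\Omega$.

Take such a sequence as initial data. If the theorem were false, the solutions would exist on a common time interval, by comparison with an enclosed sphere. By \ref{p:disp} there is $\tau>0$ such that all but finitely many of them satisfy
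\[
\frac{d}{dt}\int\varphi r_1\,d\theta=-\int S(\varphi''+\varphi)\,d\theta\leq-c_0\qquad\text{on }[0,\tau].
\]
The initial values of $\int\varphi r_1\,d\theta$ tend to zero, which contradicts $r_1>0$.
\end{proof}

\section{Examples: Concave speeds which lose smoothness}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $n\geq5$ and $\alpha\neq1$. There are a concave speed $f$, with $f=f_*=0$ on $\partial\Gamma_+$, and a smooth, uniformly convex solution of \eqref{eq:flow} on a time interval $[-\tau,0)$, with the following property. As $t\to0$ the speed stays bounded, and the solution converges to a convex body whose boundary is neither $C^2$ nor uniformly convex.
\end{theorem}

\begin{remark}
This speed satisfies the hypotheses of \cite[Conjecture 1]{AMZ}. The conditions at boundary points where $f>0$ are vacuous, and the H\"older estimates hold because $f$ is concave. By \ref{p:disp} and \ref{p:barrier}, a barrier solution with the same initial data equals the singular body at $t=0$, and it has interior points for some time afterwards. So the conjecture fails for every $\alpha\in(0,1)$ and $n\geq5$. The conjecture for smooth initial data in \cite[Remark 7]{AMZ} fails for every $\alpha\neq1$. The exclusion of $\alpha=1$ is necessary, since in that case such a speed produces round points \cite{A1}.
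\end{remark}

In the example $\kappa_1\to0$ and $\kappa_n\to\infty$ at the same point. We start from the concave speed $f_0=\sigma_{n-1}/\sigma_{n-2}$, where the $\sigma_m$ are the unnormalized elementary symmetric functions. Writing $R=\sigma_1(r_2,\dots,r_n)$ and $\Sigma=\sigma_2(r_2,\dots,r_n)$, we have
\begin{equation}\label{eq:f0}
f_0=\frac{1+\kappa_1R}{R+\kappa_1\Sigma}
=\frac1R+\kappa_1\Big(1-\frac{\Sigma}{R^2}\Big)-\kappa_1^2\frac{\Sigma}{R}\Big(1-\frac{\Sigma}{R^2}\Big)+O(\kappa_1^3).
\end{equation}
This is smooth in $(\kappa_1,\dots,\kappa_{n-1},r_n)$ up to $\kappa_1=r_n=0$. We first determine how it may be perturbed near such a point.

For ordered curvatures $\kappa_1\leq\dots\leq\kappa_n$ we use the coordinates
\[
k=(k_1,k_3,\dots,k_{n-1}),\quad k_i=\kappa_i/\kappa_2,\qquad y=\kappa_2/\kappa_n .
\]
Fix $k^0$ with $k^0_1=0$ and $1<k^0_3<k^0_4=\dots=k^0_{n-1}$. Let $h(k,y)$ be smooth for $k_1,y>0$, symmetric in $k_4,\dots,k_{n-1}$, and supported close to $(k^0,0)$. Then $\kappa_2h(k,y)$ extends to a smooth symmetric function $\hat h$ on $\Gamma_+$. With $D$ denoting derivatives in $k$, set
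\[
\|h\|=\sup\big(|h|+|Dh|+|D^2h|+|h_y|+y^{1/2}|Dh_y|+y|h_{yy}|\big).
\]

\begin{lemma}\label{lem:pert}
There is $\ep_0>0$ such that $f_0+\hat h$ is a concave speed whenever $\|h\|\leq\ep_0$ and $h$ is supported within distance $\ep_0$ of $(k^0,0)$.
\end{lemma}

\begin{proof}
At $(k^0,0)$, formula \eqref{eq:f0} gives $\dot f_0^i>0$ for $i<n$, and $\partial_yf_0<0$. These inequalities survive the perturbation. So $f_0+\hat h$ has positive derivatives, and is positive by the Euler identity.

By homogeneity it suffices to check concavity on the slice $\kappa_2=1$. There the Hessian of a function $u(k,y)$ with respect to $(k,\kappa_n)$, in the direction $(a,y^{-3/2}b)$, equals
\[
D^2u(a,a)-2y^{1/2}b\,Du_y\cdot a+(2u_y+yu_{yy})b^2 .
\]
For $u=h$ this is at most $C\|h\|(|a|^2+b^2)$. For $u=f_0$ it is uniformly negative definite near $(k^0,0)$, provided that $D^2f_0<0$ at that point.

To check this, scale so that $R=1$ at the point. Then $r_2,\dots,r_{n-1}$ are probability weights, and we put $P_m=\sum_{i=2}^{n-1}r_i^m$. Consider the line $\kappa_1=\lambda u_1$, $\kappa_i=(1+\lambda u_i)/r_i$ for $2\leq i<n$, with $r_n=0$. By \eqref{eq:f0} the coefficient of $\lambda^2$ in $f_0$ is
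\[
-\operatorname{Var}(u)-u_1\operatorname{Cov}(r,u)-\tfrac14(1-P_2^2)u_1^2 ,
\]
where variance and covariance are taken with these weights. Since $\operatorname{Var}(r)=P_3-P_2^2<1-P_2^2$, this is negative unless $u_1=0$ and $u_2=\dots=u_{n-1}$. The exceptional direction is radial, and so is not tangent to the slice.
\end{proof}

We use two smoothing devices. The first is a fixed smooth cutoff $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $0\leq\chi\leq1$. Put
\[
\chi_\delta(k,y)=\chi(|k-k^0|^2/\delta^2)\,\chi(y/\delta^2).
\]
The second is the regularized maximum $m(a,b)=\int\max\{a,\lambda b\}\varphi(\lambda)\,d\lambda$ for $a,b>0$. Here $\varphi$ is a smooth probability density of mean one, supported as close to $1$ as we need. The function $m$ is smooth, convex, nondecreasing and homogeneous of degree one, and equals $\max\{a,b\}$ unless $a/b$ is close to $1$. In particular $\rr[m(s_1,s_2)]>0$ wherever $\rr[s_1]>0$ and $\rr[s_2]>0$. The regularized minimum is defined in the same way, and is concave.

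\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: A local model.}
Write $\RR^{n+1}=\RR^2\times\RR^2\times\RR^{n-3}$, and let $\pi(X)=(X_1,X_2,X_3)$ be the norms of the three components. All hypersurfaces will be invariant under $G=O(2)\times O(2)\times O(n-3)$. Fix $q_0>0$ with $(1-\alpha)(1-\alpha q_0^2)>0$, and put $\zeta=q-q_0$. A function $v(\xi,q,t)$, defined near the origin $\xi=\zeta=t=0$, determines invariant hypersurfaces by
\[
X_1=\frac{w+\frac12+\xi}{\sqrt2},\qquad X_2=\frac{w-\frac12-\xi}{\sqrt2},\qquad X_3=v_q,\qquad\text{where }w=v-qv_q .
\]
The unit normal to this profile surface is $W^{-1}\big(\frac{1-v_\xi}{\sqrt2},\frac{1+v_\xi}{\sqrt2},q\big)$, with $W^2=1+v_\xi^2+q^2$. The inward speed is $S=-v_t/W$. The radii in the directions of the orbits are
\[
r_2=W\frac{w+\frac12+\xi}{1-v_\xi},\qquad r_3=W\frac{w-\frac12-\xi}{1+v_\xi},\qquad r_4=\dots=r_{n-1}=\frac{Wv_q}{q}.
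\]
In the frame $\partial_\xi X$, $v_{qq}^{-1}\partial_qX$, the metric of the profile is a smooth positive definite function of the $2$-jet of $v$, and its second fundamental form is $W^{-1}\operatorname{diag}(-v_{\xi\xi},1/v_{qq})$. So $v_{qq}$ times its Weingarten map is a smooth function of the $2$-jet, with simple eigenvalues when $v_{\xi\xi}v_{qq}$ is small. The remaining two curvatures are therefore given by
\[
\kappa_1=-B_1v_{\xi\xi},\qquad r_n=B_2v_{qq},
\]
where $B_1,B_2$ are smooth positive functions of the $2$-jet. We use these formulas to define $\kappa_1$ and $r_n$ whatever their signs.

If $v$ is independent of $\xi$, then $\kappa_1=0$ and $r_n=W^3v_{qq}$. The equation $S=f_0^\alpha$ becomes
\begin{equation}\label{eq:ruled}
v_t=-W^{1-\alpha}\big(2(v-qv_q)+(n-4)v_q/q+W^2v_{qq}\big)^{-\alpha}.
\end{equation}
Let $v^0$ be the Taylor polynomial of degree six in $(\zeta,t)$ of the formal solution of \eqref{eq:ruled} with $v(q,0)=1+bq+b\zeta^4$. At the origin
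\[
-v^0_{qqt}=2^{-\alpha}(1-\alpha)(1-\alpha q_0^2)W^{-3-\alpha}+O(b).
\]
Fix $b>0$ so small that this number, which we call $a$, is positive, and that $r_2>r_3>r_4$ at the origin. Our model is the polynomial
\[
v=v^0-\tfrac12\xi^2(t^2+\zeta^4)+\tfrac12\zeta^2\xi^8-\xi^{12}.
\]
Put $Y=|t|+\zeta^2+\xi^8$. Then
\[
-v_{\xi\xi}=t^2+\zeta^4-28\zeta^2\xi^6+132\xi^{10},\qquad v_{qq}=-at+12b\zeta^2+\xi^8+o(Y).
\]
Write $\asymp$ for comparability up to constants, and let $\mathcal D=\{y>0,\ t\leq2y\}$. Near the origin $\mathcal D$ contains every other point with $t\leq0$, and
\begin{equation}\label{eq:sizes}
\kappa_1\asymp Y^2+\xi^{10}\ \text{ everywhere},\qquad y\asymp Y\ \text{ on }\mathcal D.
\end{equation}

Let $k^0$ be the value of $k$ at the origin, and let $\mu=(k_3,\ k_4+\dots+k_{n-1})$. At the origin $dy$ is a nonzero multiple of $dt$. At $t=0$ we have, to first order,
\[
\mu=\Big(\frac{\frac32+\xi}{\frac12-\xi},\ \frac{(n-4)(\frac32+\xi)q}{b}\Big).
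\]
Hence $\Phi:(\xi,\zeta,t)\mapsto(y,\mu)$ is a diffeomorphism near the origin. Any function on the model can thus be regarded as a function of the curvatures. This is where we need $n\geq5$.

\emph{Step 2: A concave speed for which the model is a solution.}
Give $t$ and $y$ weight two, and give $\xi$, $\zeta$ and $\mu$ weight one. The smooth function $e_1=(S^{1/\alpha}-f_0)/\kappa_2$ vanishes to weighted order four at the origin. This is because the error of $v^0$ in \eqref{eq:ruled} does so, as do the time derivative and the spatial $2$-jet of $v-v^0$. Since $dy$ is parallel to $dt$ at the origin, $e_1\circ\Phi^{-1}$ vanishes to the same weighted order. Therefore
\[
\|\chi_\delta\,e_1\circ\Phi^{-1}\|\leq C\delta^2 .
\]

To obtain condition \ref{c:van} we use the concave speeds
\[
g_\gamma=\Big(\sum_i\kappa_i^{-1}\Big)^{\gamma-1}\Big(\sum_i\kappa_i\Big)^{\gamma},\qquad0<\gamma<1 .
\]
They vanish on $\partial\Gamma_+$, and $(g_\gamma)_*=g_{1-\gamma}$. On the part of the model where $y>0$, set
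\[
e_2=\chi(t/y)\,g_{1/10}/\kappa_2=\chi(t/y)\,B_3\,\kappa_1^{9/10}y^{-1/10},
\]
where $B_3$ is smooth and positive near the origin.

Write $u\prec\omega$ if $|\partial_t^j\partial^\beta u|\leq C_{j,\beta}\,\omega\,Y^{-j-|\beta|/2}$ on $\mathcal D$ near the origin, for all $j$ and all multi-indices $\beta$ in $(\xi,\zeta)$. The formula for $v$ and Young's inequality give $t\prec Y$, $y\prec Y$ and $\kappa_1\prec Y^2+\xi^{10}$. By \eqref{eq:sizes} and the chain rule,
\[
e_2\prec(Y^2+\xi^{10})^{9/10}Y^{-1/10}\leq CY^{41/40}.
\]
The vector fields $\partial_y$ and $\partial_{\mu_i}$ have smooth coefficients in $(\xi,\zeta,t)$. The coefficient of $\partial_t$ in $\partial_{\mu_i}$ is $\prec Y^{1/2}$, because $\partial_{\mu_i}y=0$, $y_t\neq0$ and $y_\xi,y_\zeta\prec Y^{1/2}$. Consequently
\[
|\partial_y^j\partial_\mu^\beta(e_2\circ\Phi^{-1})|\leq Cy^{41/40-j-|\beta|/2},\qquad\|\chi_\delta\,e_2\circ\Phi^{-1}\|\leq C\delta^{1/20}.
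\]

Fix $\delta$ so small that $h_1=\chi_\delta\,(e_1-e_2)\circ\Phi^{-1}$ has $\|h_1\|\leq\ep_0/2$ and has the support required in Lemma \ref{lem:pert}. Then
\[
f_1=f_0+\hat h_1+g_{1/10}
\]
is a concave speed. The model satisfies $S=f_1^\alpha$ for $t\leq0$ in a punctured neighbourhood of the origin.

\emph{Step 3: Closing up the model.}
Let $\OO\subset\Sn^n$ be the orbit of the normal at the origin, and let $d$ be the distance to $\OO$. Since $-v_\xi$ is strictly increasing in $\xi$, the map $(\xi,q,t)\mapsto(-v_\xi,q,t)$ is a homeomorphism near the origin, and a diffeomorphism except at that point. The model therefore has a positive support function $s^0$ on a set $\{d\leq d_0\}\times[-t_0,0]$. This function and its spatial gradient are continuous. Except on $\OO\times\{0\}$ it is smooth, has $\rr>0$, and solves \eqref{eq:s} for $f_1$. We decrease $t_0$ below whenever necessary.

Let $X^0$ and $p^0$ be the position and normal of the profile at the origin. Both have positive entries. Put
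\[
\ell(z)=X^0\cdot\pi(z),\qquad\ell^+(z)=(p^0\cdot X^0)\max_i\frac{\pi_i(z)}{p^0_i}.
\]
Both are support functions of convex bodies, and $\ell$ is smooth near $\OO$. On $\OO$ we have $\ell=s^0(\cdot,0)=\ell^+$. At other points near $\OO$,
\[
0<s^0(\cdot,0)-\ell=o(d),\qquad\ell^+-\ell\geq cd .
\]
Decrease $d_0$ so that $\ell^+>s^0(\cdot,0)$ on $\{d=d_0\}$. Approximating $(1-\ep)\ell^+$ gives a smooth invariant function $s^+>0$ with $\rr[s^+]>0$, which is larger than $s^0(\cdot,0)$ on $\{d=d_0\}$ and smaller on $\OO$. Let $\bar s$ equal $m(s^0,s^+)$ where $d\leq d_0$, and $s^+$ elsewhere. Then $\bar s$ is smooth with $\rr>0$ except on $\OO\times\{0\}$, and $\bar s=s^0$ on $\{d\leq3d_1\}$ for some $d_1>0$.

Choose $\delta'<\delta$ so that $\chi_{\delta'}=0$ near all the curvatures of $\bar s$ on $\{d\geq d_1\}$. This is possible because $y$ has a positive lower bound there. Then choose $d_2<d_1/4$, and decrease $t_0$, so that $\chi_{\delta'}=1$ near the curvatures of $s^0$ on $\{d\leq4d_2\}$. Finally, replace $\bar s$ on $\{d\leq d_2\}$ by $m(s^0,\ell+\ep)$, with $\ep$ small. The resulting function $\check s$ is smooth with $\rr>0$ on all of $\Sn^n\times[-t_0,0]$, and equals $\bar s$ where $d\geq d_2$.

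\emph{Step 4: An exact solution.}
Let $\hat s$ solve \eqref{eq:s} for $f_1$, with $\hat s=\check s$ at $t=-\tau$. These initial data lie in a compact family. So for small $\tau$ the solution exists on $[-\tau,0]$, is $G$-invariant, and has bounds on all derivatives independent of $\tau$.

Near $A=\{2d_2\leq d\leq2d_1\}$ the functions $\hat s$ and $s^0$ solve the same equation with the same initial values. All derivatives of their difference therefore vanish on $A\times\{-\tau\}$. By Taylor's theorem $\hat s-s^0$ is \emph{negligible} on $A\times[-\tau,0]$, by which we mean that it is $O(\tau^N)$ in $C^j$ for all $N$ and $j$. Define
\[
s=\chi\Big(\frac{d}{2d_2}\Big)s^0+\Big(1-\chi\Big(\frac{d}{2d_2}\Big)\Big)\hat s .
\]
For small $\tau$ this is smooth with $\rr>0$ on $\Sn^n\times[-\tau,0)$. Its error $e_3=(S^{1/\alpha}-f_1)/\kappa_2$ is negligible and is supported in $\{2d_2\leq d\leq4d_2\}$.

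Let $\Phi_s$ be the value of $(y,\mu)$ for $s$. The difference $\Phi_s-\Phi$ vanishes for $d\leq2d_2$ and is negligible on $A$. Extend $e_3$ and $\chi(d/d_1)(\Phi_s-\Phi)$ smoothly in time, with support in $[-2\tau,\tau]$, using Seeley's extension \cite{Se} at scale $\tau$. This costs only powers of $\tau$, so the extensions are negligible. Their supports avoid the origin, so we may regard them as smooth functions of $(\xi,\zeta,t)$.

Adding the second extension to $\Phi$ gives, for small $\tau$, a diffeomorphism $\tilde\Phi$ which equals $\Phi_s$ on $\{d\leq d_1\}\times[-\tau,0]$. Put $h_2=\chi_{\delta'}\,e_3\circ\tilde\Phi^{-1}$, extended by zero. For small $\tau$ we have $\|h_2\|\leq\ep_0/2$. Moreover, on the curvatures of $s$, the cutoff $\chi_{\delta'}$ equals $1$ where $d\leq4d_2$ and $0$ where $d\geq d_1$. Thus $h_2=e_3$ at every point of $s$. It follows that $s$ is an exact solution for
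\[
f_2=f_0+\hat h_1+\hat h_2+g_{1/10},
\]
and $f_2$ is a concave speed by Lemma \ref{lem:pert}.

\emph{Step 5: Vanishing on the boundary.}
On the solution $f_2=S^{1/\alpha}$ is bounded. The function $g_{3/4}$ has a positive lower bound there, since \eqref{eq:sizes} gives $g_{3/4}\asymp\kappa_1^{1/4}\kappa_n^{3/4}\geq cY^{-1/4}$ near the singularity. Let $f$ be the regularized minimum of $f_2$ and $\Lambda g_{3/4}$, with $\Lambda$ large. Then $f$ is a concave speed, equal to $f_2$ on the solution. It satisfies
\[
c\min\{g_{1/10},g_{3/4}\}\leq f\leq Cg_{3/4},
\]
so both $f$ and $f_*$ vanish on $\partial\Gamma_+$.

The function $s(\cdot,0)$ is positive, so the limit is a convex body. By \eqref{eq:sizes}, $\kappa_1\to0$ and $\kappa_n\to\infty$ on its boundary as the singular orbit is approached.
\end{proof}

\section{Upper bounds on the radii of curvature}\label{sec:radii}

We now turn to positive results. The following estimate holds for every $\alpha>0$, and does not involve the curvature of the initial hypersurface.

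\begin{theorem}\label{thm:radii}
Let $f$ be inverse-concave and nondegenerate. Suppose that $s$ is a smooth, uniformly convex solution of \eqref{eq:s} on $\Sn^n\times[0,\tau]$, with $0<\rho\leq s\leq R$ and $0<S_-\leq S\leq S_+$. Then $r_{\max}(\cdot,\tau)\leq C$, where $C$ depends only on $f$, $\alpha$, $\rho$, $R$, $S_\pm$ and $\tau$.
\end{theorem}

We will construct a cutoff function which is a strict subsolution wherever $r_{\max}$ is large. Differences of solutions of a concave equation are subsolutions, as in the usual proof of the Evans--Krylov theorem \cite[Chapter 6]{CC}. We need a quantitative form of this, in terms of the defect
\[
D(A,B)=\Psi(A)+\dot\Psi|_A(B-A)-\Psi(B)\geq0 .
\]
Constants in this section depend only on the quantities listed in the theorem, and on $M$ in the next lemma.

\begin{lemma}\label{lem:defect}
For each $M>0$ there is $c_1>0$ with the following property. Let $A$ and $B$ be positive definite, with $\TT(A)\leq M$ and $S_-\leq-\Psi(B)\leq S_+$. Let $|e|=1$ and $|V|\leq1$, and put $\lambda=1+B(V,V)$. Then
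\[
D(A,B)+\lambda\,\dot\Psi|_A(e,e)\geq c_1\frac{\langle V,e\rangle^4}{\lambda}.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $E$, so that $E>0$. Since $\lambda\geq1$, we may assume that $E\leq\min\{M,S_-/4\}$. Put $Q=B+\lambda\,e\otimes e+(E/M)I$. Concavity at $Q$ and at $A$ gives, respectively, the two inequalities
\[
\lambda\,\dot\Psi|_Q(e,e)+\frac EM\TT(Q)\leq\Psi(Q)-\Psi(B)\leq2E .
\]
Hence $\TT(Q)\leq2M$ and $S_-/2\leq-\Psi(Q)\leq S_+$. Where $f=1$ we have $(1+\kappa_i^2)\dot f^i=(1+r_i^2)\dot f_*^i$ and $\sum_j\dot f^j\kappa_j^2=\sum_j\dot f_*^j$. So nondegeneracy and homogeneity give $\dot\Psi|_Q\geq c(I+Q)^{-2}$. Two applications of the Cauchy--Schwarz inequality now yield
\[
2E\geq c\lambda\big((I+Q)^{-1}(e,e)\big)^2\geq c\lambda\frac{\langle V,e\rangle^4}{\big((I+Q)(V,V)\big)^2}.
\]
The result follows, since $(I+Q)(V,V)\leq3\lambda$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
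Under the hypotheses of Theorem \ref{thm:radii} there are a constant $R_0$ and a smooth function $\eta$ on $\Sn^n\times[0,\tau]$ such that
\[
\eta(\cdot,0)<0,\qquad\eta(\cdot,\tau)\geq1,\qquad|\eta|+|\nabla\eta|\leq C,
\]
and $\PP\eta\leq-1$ wherever $r_{\max}\geq R_0$.
\end{lemma}

\begin{proof}
Let $J$ range over the $N=n(n+1)/2$ generators of rotations in the coordinate planes of $\RR^{n+1}$. Each function $s_{J,\theta}(z,t)=s(e^{\theta J}z,t)$ solves \eqref{eq:s}. Writing $\rr_{J,\theta}=\rr[s_{J,\theta}]$ and $D_{J,\theta}=D(\rr,\rr_{J,\theta})$, we have
\[
\PP(s_{J,\theta}-s)=\TT(s_{J,\theta}-s)-D_{J,\theta}.
\]
For $\ep\in(0,1)$ to be chosen, put $L=\log(1/\ep)$ and $\Lambda=(1+2R)/\tau$, and define
\[
\Theta=\frac1{NL}\sum_J\int_\ep^1\frac{s_{J,\theta}-s}{\theta^2}\,d\theta,\qquad\eta=\Lambda t-s+\frac{\rho}{2R}\Theta .
\]
Since $|\nabla s|\leq|X|\leq R$, we have $|\Theta|\leq R$ and $|\nabla\Theta|\leq2R/(L\ep)$. This gives the first three properties once $\ep$ is fixed. By \eqref{eq:Ps},
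\[
\PP\eta\leq\Lambda+(1+\alpha)S_+-\frac\rho2\Big(\TT+\frac1{RNL}\sum_J\int_\ep^1\frac{D_{J,\theta}}{\theta^2}\,d\theta\Big).
\]
It suffices to show that the bracket is at least $M=2(1+\Lambda+(1+\alpha)S_+)/\rho$ when $r_{\max}$ is large. We may therefore consider a point $(z,t)$ where $\TT\leq M$.

Let $e$ be a unit eigenvector for $r_{\max}$ at this point. The Euler identity gives $\dot\Psi(e,e)\leq\alpha S_+/r_{\max}$. Since $e\perp z$, we have $\sum_J\langle Jz,e\rangle^2=1$. Fix $J$ such that $V=Jz$ satisfies $\langle V,e\rangle^2\geq1/N$, and put $\lambda(\theta)=1+\rr_{J,\theta}(V,V)$. Along the curve $\gamma(\theta)=e^{\theta J}z$,
\[
\frac{d}{d\theta}\langle X(\gamma),\gamma'\rangle=\rr_{J,\theta}(V,V)+\langle X(\gamma),\gamma''\rangle .
\]
Hence $\int_0^1\lambda\,d\theta\leq K:=1+3R$. The Cauchy--Schwarz inequality gives
\[
L^2=\Big(\int_\ep^1\frac{d\theta}{\theta}\Big)^2\leq K\int_\ep^1\frac{d\theta}{\lambda\theta^2},
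\]
and so Lemma \ref{lem:defect} implies
\[
\frac1L\int_\ep^1\frac{D_{J,\theta}}{\theta^2}\,d\theta\geq\frac{c_1L}{N^2K}-\frac{\alpha S_+K}{L\ep^2r_{\max}} .
\]
Choose $\ep$ so that the first term on the right is at least $RNM+1$. Then choose $R_0$ so that the subtracted term is at most $1$ when $r_{\max}\geq R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radii}]
The maximum of $\eta\,r_{\max}$ on $\Sn^n\times[0,\tau]$ is attained at a point $(z_0,t_0)$ with $t_0>0$ and $\eta>0$. It suffices to bound this maximum, so we may assume that $r_{\max}\geq R_0$ there. Choose an orthonormal basis at $z_0$ which diagonalizes $\rr$, with $r_1=r_{\max}$.

Extend $e_1$ to a time-independent vector field $Z$ such that, at $z_0$,
\[
\nabla_1Z=\frac1{r_1}\sum_{k\geq2}(\nabla_1\rr_{1k})e_k,\qquad\nabla_kZ=0\quad\text{for }k\geq2 .
\]
The smooth function $\phi=\rr(Z,Z)/|Z|^2$ is at most $r_{\max}$, with equality at $(z_0,t_0)$. So $\eta\phi$ also has a local maximum there. At that point $\phi$ has the same first derivatives as $\rr_{11}$, and $\nabla_k\nabla_k\phi=\nabla_k\nabla_k\rr_{11}$ for $k\geq2$. Since $\nabla_1\rr_{1k}=\nabla_k\phi$, we also have
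\begin{align*}
\nabla_1\nabla_1\phi&=\nabla_1\nabla_1\rr_{11}+\sum_{k\geq2}\Big(\frac4{r_1}-\frac{2(r_1-r_k)}{r_1^2}\Big)(\nabla_k\phi)^2\\
&\geq\nabla_1\nabla_1\rr_{11}+\frac2{r_1}\sum_{k\geq2}(\nabla_k\phi)^2 .
\end{align*}

For a symmetric matrix $B$, and distinct $r_i$, \cite[Theorem 5.1]{A3} gives
\[
\ddot\Psi(B,B)=\ddot\psi^{ij}B_{ii}B_{jj}+2\sum_{i<j}\frac{\dot\psi^i-\dot\psi^j}{r_i-r_j}B_{ij}^2\leq-\frac2{r_1}\sum_{k\geq2}(\dot\psi^k-\dot\psi^1)B_{1k}^2 ,
\]
where we used the concavity of $\psi$. By continuity the inequality also holds for repeated eigenvalues. We apply it with $B=\nabla_1\rr$. The terms of order zero in \eqref{eq:Pr} are negative in the direction $e_1$, because $\TT r_1\geq\alpha S$. Therefore
\[
\PP\phi\leq-\frac2\phi\sum_{k\geq2}\dot\psi^k(\nabla_k\phi)^2 .
\]
At the maximum $\eta\nabla\phi=-\phi\nabla\eta$, so
\[
0\leq\PP(\eta\phi)=\eta\PP\phi+\phi\PP\eta+\frac{2\eta}{\phi}\sum_{k\geq1}\dot\psi^k(\nabla_k\phi)^2\leq-\phi+\frac{2\phi}{\eta}\dot\psi^1(\nabla_1\eta)^2 .
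\]
Since $\dot\psi^1\leq\alpha S_+/r_1$, we conclude that $\eta r_1\leq2\alpha S_+|\nabla\eta|^2\leq C$.
\end{proof}

\section{Smoothness and convergence to points for arbitrary convex initial data}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be inverse-concave and nondegenerate, and let $\alpha>0$. The following are equivalent.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{m:a} $\alpha\leq1$ and $f_*=0$ on $\partial\Gamma_+$.
\item\label{m:b} Every convex body $\Omega_0$ has a unique barrier solution $\{\Omega_t\}_{0\leq t<T}$ of \eqref{eq:flow}. This is a smooth, uniformly convex solution for $0<t<T$, and converges to a point as $t\to T$.
\end{enumerate}
When they hold, the principal curvatures of $\partial\Omega_t$ have positive upper and lower bounds depending only on $f$, $\alpha$, $t$, the circumradius of $\Omega_0$ and the inradius of $\Omega_t$. If also $\alpha=1$, the limiting shape is spherical.
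\end{theorem}

\begin{remark}
By Lemma \ref{lem:N} and Remark \ref{rmk:N}, conclusion \ref{m:b} holds for every $\alpha\in(0,1]$ and every inverse-concave $f$ with $f_*=0$ on $\partial\Gamma_+$, in each of the following cases:
\begin{itemize}
\item $f$ is concave;
\item $f=0$ on $\partial\Gamma_+$;
\item conditions \ref{c:strong} and \ref{c:ext} hold;
\item condition \ref{c:ext} holds, and either $n=2$ or $f$ is convex.
\end{itemize}
The first case includes $S=E_m^{\alpha/m}$, which proves the conjecture in \cite[Remark 2]{AMZ}. The second removes the integral conditions from \cite[Theorems 22 and 24]{AMZ}, as conjectured there for $n=2$.

Nondegeneracy cannot simply be omitted. The speed $f=(\sum_i\kappa_i^2)^{1/2}$ satisfies \ref{c:ic} and \ref{c:van}, yet it contracts some weakly convex hypersurfaces to line segments \cite[Section 11]{AMZ}.
\end{remark}

\begin{proof}
Suppose \ref{m:a} fails. If $\alpha\geq1$, flat sides persist by \ref{p:move}. If $\alpha<1$, Theorem \ref{thm:ridge} applies. In either case \ref{m:b} fails.

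Suppose \ref{m:a} holds. By \ref{p:barrier} there is a unique barrier solution. Approximate $\Omega_0$ by smooth, uniformly convex bodies. By \ref{p:point} and \ref{p:barrier}, their smooth solutions converge to $\Omega_t$ locally uniformly on $[0,T)$.

Fix $t_1\in(0,T)$, and place the origin at the centre of a largest ball in $\Omega_{t_1}$. On $[t_1/2,t_1]$ all sufficiently close approximating solutions satisfy $\rho\leq s\leq R$. By \ref{p:move} and \ref{p:speed} they also satisfy $S_-\leq S\leq S_+$. These constants are positive and depend only on the quantities in the statement. Applying Theorem \ref{thm:radii} on intervals of length $t_1/4$ gives $r_{\max}\leq C$ on $[3t_1/4,t_1]$.

The radii thus lie in the set $\{r_{\max}\leq C,\ f_*\geq S_+^{-1/\alpha}\}$. This is a compact subset of $\Gamma_+$, because $f_*$ is continuous on $\bar\Gamma_+$ and vanishes on the boundary. Equation \eqref{eq:s} is therefore uniformly parabolic, and it is concave. Krylov's estimates \cite{K} and Schauder theory bound all derivatives on $[7t_1/8,t_1]$. These bounds pass to the limit, so the barrier solution is a smooth, uniformly convex solution on this interval.

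As $t_1$ was arbitrary, the same is true on $(0,T)$. The statements about $t\to T$ follow from uniqueness and from \ref{p:point}, applied with $\Omega_{t_1}$ as initial data.
\end{proof}

For $\alpha>1$, the only obstruction to smoothness is that part of the initial hypersurface may not yet have moved.

\begin{theorem}\label{thm:large}
Let $\alpha>1$, and let $f$ be inverse-concave and nondegenerate, with $f_*=0$ on $\partial\Gamma_+$. Let $\{\Omega_t\}_{0\leq t<T}$ be the barrier solution starting from a convex body. If $\Omega_{t_1}$ lies in the interior of $\Omega_0$ for some $t_1<T$, then the solution is smooth and uniformly convex on $[t_1,T)$ and converges to a point.
\end{theorem}

\begin{proof}
By continuity, $\Omega_{t_0}$ lies in the interior of $\Omega_0$ for some $t_0\in(0,t_1)$. So \ref{p:speed} gives uniform positive bounds above and below on the speeds of the approximating solutions on $[t_0,t_1]$. The rest of the preceding proof applies on this interval.
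\end{proof}

We close with what is not proved here. Although \cite[Conjecture 1]{AMZ} is false in general, our results do not decide it for speeds which are not inverse-concave when $n\leq4$ or $\alpha=1$. Among inverse-concave speeds we have needed the uniform condition \ref{c:N} in place of the pointwise condition \ref{c:ext}. By Lemma \ref{lem:N} the difference matters only when $n\geq3$, $f$ is not concave, and \ref{c:strong} fails. We expect Theorem \ref{thm:main} to hold in that case as well.

\end{document}
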